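\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathcal T}
\newcommand{\ww}{\mathbf w}
\newcommand{\pp}{\mathbf p}
\newcommand{\xE}{\mathbf x_E}
\newcommand{\tE}{\mathbf t_{\partial E}}
\newcommand{\nE}{\mathbf n_{\partial E}}
\newcommand{\PiE}{\mathbf\Pi_m^E}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}

\title{Minimal projection degrees for stabilization-free\\ virtual elements of general order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the smallest projection degree that makes the stabilization of virtual elements superfluous on strictly convex polygons.
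For the method of order~$k$, with the projection space enriched by the curls of the polynomials of degree~$m$, spurious modes are absent on all such $N$-gons if and only if $m\ge\lfloor N/2\rfloor$ for $k=1$, and $m\ge 2\lfloor k/2\rfloor+N-2$ for $k\ge2$.
After assembly, the number of vertices no longer matters: the degree for $N=5$ gives unique solvability on every mesh of strictly convex polygons, and the degree for $N=6$ is the exact threshold for uniform coercivity on regular, uniformly convex, quasi-uniform meshes.
The stability bounds cover nodal, edge, and face elements.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the virtual element method (VEM)~\cite{basic}, the local bilinear form consists of two terms.
The first involves a polynomial projection of the discrete functions and provides accuracy.
The second, the stabilization, controls what the projection misses; it is not dictated by the differential problem and has to be designed and scaled by the user~\cite{survey}.
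Stabilization-free methods drop the second term and raise the degree of the projection instead.

A lowest order method of this kind was introduced in Ref.~\cite{BBM-lowest}, where the enhancement constraints of Ref.~\cite{enhanced} are enlarged so that high degree projections of the gradient become computable.
Variants based on harmonic polynomials and on mixed formulations followed~\cite{BBMT,BLMV}.
The general order method of Ref.~\cite{BBM-divfree} enriches the projection space only with divergence free polynomials, whose moments are computable from the usual degrees of freedom (DoFs); it was applied to eigenvalue problems in Ref.~\cite{XWYB}.
Plane elasticity was considered in Refs.~\cite{CS1,CS2}, and edge and face spaces in Ref.~\cite{LFH}.
A different strategy, which we do not pursue, replaces polynomials by finite element functions on a subtriangulation~\cite{CHW,ZZZM}.

All the polynomial variants raise the same question: which degree is enough?
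The criterion in Ref.~\cite{BBM-lowest} involves the dimension of a polynomial kernel that depends on the shape of the element.
In practice, the degree is found by a rank computation, taken from tables~\cite{LFH}, or extrapolated from experiments on regular polygons~\cite{CS1,CS2}.
For lowest order elements with~$N$ vertices and a projection of degree~$\ell$, the rule $N\le 2\ell+3$ goes back to Refs.~\cite{BBM-lowest,CS1}.
For general order, we know of no result that identifies the minimal degree.
Moreover, these works enforce coercivity on each element separately, which forces the degree to grow with~$N$.

Here we answer the question for strictly convex polygons and the methods of Refs.~\cite{BBM-divfree,BBM-lowest}, both on a single element and on a mesh.
The answer is given by the number
\begin{equation}\label{mu}
\mu(k,N):=
\begin{cases}
\lfloor N/2\rfloor & \text{if } k=1,\\
2\lfloor k/2\rfloor+N-2 & \text{if } k\ge2,
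\end{cases}
\qquad N\ge3 .
\end{equation}
Let~$k$ be the order of the method, and let the projection space be $(\PP_{k-1})^2+\curl\PP_m$.
Our results are the following:
\begin{itemize}
\item Theorem~\ref{thm:local} shows that there are no spurious modes on any strictly convex $N$-gon if and only if $m\ge\mu(k,N)$, and that the regular $N$-gon is a worst case;
\item Theorem~\ref{thm:wellposed} shows that $m\ge\mu(k,5)$ gives a well-posed method on every mesh of strictly convex polygons, however many vertices they have;
\item Theorems~\ref{thm:uniform} and~\ref{thm:sharp} show that stability is uniform on all the mesh families of Section~\ref{sec:mesh} if and only if $m\ge\mu(k,6)$;
\item Theorem~\ref{thm:general} provides a larger degree, still independent of~$N$, for meshes with hanging nodes and nonconvex elements;
\item Theorem~\ref{thm:error} gives the resulting optimal error estimate;
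\item Theorem~\ref{thm:e2} deals with the method of Ref.~\cite{BBM-lowest}: the rule $N\le2\ell+3$ is exact for strictly convex polygons, $\ell=1$ suffices for solvability, and $\ell=2$ is the threshold for uniform coercivity.
\end{itemize}
In the global results, the local stiffness matrices may have large kernels; the spurious modes of an element are then controlled by its neighbours.

Some of our tools are borrowed.
Products of edge equations are used as test functions in the analysis of weak Galerkin methods~\cite{YZ}, and our argument for $k=1$ extends the use of a chord in the classical proof of the four-vertex theorem~\cite[Section~1-7]{doCarmo}.
The layers in Section~\ref{sec:layers} are a standard device for sparse graphs~\cite{BE}, and the growth estimate there is akin to the obstruction to tiling the plane with convex heptagons~\cite{Niven}.
The a priori bound in Lemma~\ref{lem:apriori} and the compactness argument over the shapes are from Ref.~\cite{BMM}.

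Section~\ref{sec:prelim} fixes the setting.
Section~\ref{sec:local} treats a single polygon, and Section~\ref{sec:global} the assembled bilinear forms.
Section~\ref{sec:conseq} contains the error estimate and the results on enhanced spaces.

\section{Preliminaries}\label{sec:prelim}
We collect the notation in Section~\ref{sec:notation}, the assumptions on the meshes in Section~\ref{sec:mesh}, and some standard inequalities in Section~\ref{sec:ineq}.
The discrete spaces and forms are defined in Section~\ref{sec:spaces}.

\subsection{Notation}\label{sec:notation}
We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the $L^2$ product and norm on a set~$D$, and $|\cdot|_{s,D}$ and $\|\cdot\|_{s,D}$ for the $H^s$ seminorm and norm.
The diameter of~$D$ is~$h_D$.
The space~$\PP_r$ consists of the polynomials of degree at most~$r$ in two variables, $\PP_r(e)$ is its restriction to a segment~$e$, and $\PP_{-1}=\{0\}$.
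We set $\rot\ww=\partial_1w_2-\partial_2w_1$ and $\curl q=(\partial_2q,-\partial_1q)^T$.

Polygons are always simple.
A polygon~$E$ is \emph{strictly convex} if all its interior angles are smaller than~$\pi$.
We denote by~$\nE$ and~$\tE$ the outer normal and the counterclockwise tangent, by~$\partial_t$ the tangential derivative, and by~$\xE$ the position vector relative to the barycenter.
For $q\in H^1(E)$ and $\ww\in\mathbf H(\rot,E)$ with square integrable tangential trace,
\begin{equation}\label{ibp}
\int_{\partial E}(\ww\cdot\tE)\,q=(\rot\ww,q)_E-(\ww,\curl q)_E .
\end{equation}

\subsection{Mesh assumptions}\label{sec:mesh}
A mesh~$\TT_h$ of a bounded polygonal domain $\Omega\subset\mathbb R^2$ is a finite conforming partition into polygons; $h$ is their largest diameter.
Each edge either lies on~$\partial\Omega$ or belongs to exactly two elements, which we call \emph{neighbours}.
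We require that two elements share at most one edge.
This is automatic for strictly convex elements.
The graph that joins neighbours is then simple and planar, and Euler's formula gives
\begin{equation}\label{euler}
\sum_{E\in\mathcal S}\#\{\text{neighbours of } E \text{ in }\mathcal S\}<6\,\#\mathcal S
\qquad\text{for all nonempty }\mathcal S\subseteq\TT_h .
\end{equation}
Let $B(E,j)$ be the set of elements at graph distance at most~$j$ from~$E$.
For the uniform estimates, we use the following conditions, with positive constants $\rho$, $\varepsilon$, $C_G$, and~$D$ that are common to the whole family of meshes:
\begin{itemize}
\item[(\textbf R)] each element~$E$ is star-shaped with respect to a disk of radius~$\rho h_E$, and its edges have length at least~$\rho h_E$;
\item[(\textbf C)] all interior angles of all elements are at most $\pi-\varepsilon$;
\item[(\textbf G)] $\#B(E,j)\le C_G(1+j)^D$ for all elements~$E$ and all $j\ge0$.
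\end{itemize}
A comparison of areas shows that quasi-uniform meshes satisfying~(\textbf R) satisfy~(\textbf G) with $D=2$.

\begin{remark}\label{rem:compact}
Under~(\textbf R), the center of the disk and each edge span a triangle of area at least $\rho^2h_E^2/2$.
Hence the number of edges is bounded in terms of~$\rho$.
Identify the $N$-gons of unit diameter with first vertex at the origin with points of~$\mathbb R^{2N}$.
Those that satisfy~(\textbf R) form a compact set, because the above triangles cannot degenerate and the disk remains in the inner half-plane of each edge in the limit.
Condition~(\textbf C) selects a closed subset.
\end{remark}

The notation $a\lesssim b$ means $a\le Cb$, where~$C$ depends only on the polynomial degrees and on the constants in those conditions among (\textbf R), (\textbf C), and~(\textbf G) that are being assumed.

\subsection{Standard inequalities}\label{sec:ineq}
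Let~$E$ satisfy~(\textbf R). The following facts are well known; see, e.g., Section~2 of Ref.~\cite{BMM}.
If $v\in H^1(E)$ has zero average on~$E$ or on~$\partial E$, then
\begin{equation}\label{poincare}
h_E^{-1}\|v\|_E+h_E^{-\frac12}\|v\|_{\partial E}\lesssim|v|_{1,E}.
\end{equation}
For $q\in\PP_r$,
\begin{equation}\label{inverse}
h_E^{\frac12}\|q\|_{\partial E}+h_E|q|_{1,E}\lesssim\|q\|_E
\lesssim h_E^{-1}\sup_{\varphi\in H^1_0(E)}\frac{(q,\varphi)_E}{|\varphi|_{1,E}} .
\end{equation}
Moreover, $(\PP_{r+1})^2=\curl\PP_{r+2}\oplus\xE\PP_r$, the divergence maps $\xE\PP_r$ bijectively onto~$\PP_r$, and
\begin{equation}\label{koszul}
\|\xE\,p\|_E\lesssim h_E\|\dive(\xE\,p)\|_E\qquad\forall p\in\PP_r .
\end{equation}

\subsection{Virtual element spaces and discrete forms}\label{sec:spaces}
Fix $k\ge1$. The nodal and edge spaces on a polygon~$E$ are~\cite{basic,seredge}
\begin{align*}
V_k(E)&=\{v\in H^1(E):\ \Delta v\in\PP_{k-2},\ v|_{\partial E}\in C^0(\partial E),\ v|_e\in\PP_k(e)\ \ \forall e\subset\partial E\},\\
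\mathbf W_k(E)&=\{\ww\in\mathbf L^2(E):\ \dive\ww\in\PP_{k-2},\ \rot\ww\in\PP_{k-1},\ \ww\cdot\tE|_e\in\PP_{k-1}(e)\ \ \forall e\subset\partial E\}.
\end{align*}
The DoFs of $v\in V_k(E)$ are its trace and its moments against~$\PP_{k-2}$.
Those of $\ww\in\mathbf W_k(E)$ are its tangential trace, its moments against $\xE\PP_{k-2}$, and the moments of $\rot\ww$ against the polynomials in~$\PP_{k-1}$ with zero average.
They determine $\rot\ww$.
Gluing the local spaces gives $V_h\subset H^1_0(\Omega)$ and $\mathbf W_h\subset\mathbf H_0(\rot,\Omega)$, with $\nabla V_h\subseteq\mathbf W_h$.

Given $m\ge k$, let~$\PiE$ be the $\mathbf L^2(E)$ orthogonal projection onto the space~\cite{BBM-divfree}
\[
(\PP_{k-1})^2+\curl\PP_m=\curl\PP_m\oplus\xE\PP_{k-2}.
\]
By~\eqref{ibp}, it is computable on $\mathbf W_k(E)$ and on $\nabla V_k(E)$ for every~$m$.
The stabilization-free bilinear form is
\[
a_h(u,v):=\sum_{E\in\TT_h}(\PiE\nabla u,\PiE\nabla v)_E .
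\]
Its matrix depends only on the DoFs, so it does not change if~$V_k(E)$ is replaced by the enhanced space of Ref.~\cite{enhanced}.

The next bound is Lemma~3.1 of Ref.~\cite{BMM}, with different polynomial degrees. We include its short proof.

\begin{lem}\label{lem:apriori}
Let~$E$ satisfy {\rm(\textbf R)} and $r\ge-1$.
If $\ww\in\mathbf H(\rot,E)$, $\dive\ww\in\PP_r$, and $\ww\cdot\tE\in L^2(\partial E)$, then
\begin{equation}\label{apriori}
\|\ww\|_E\lesssim h_E\|\rot\ww\|_E+h_E^{\frac12}\|\ww\cdot\tE\|_{\partial E}
+\sup_{p\in\PP_r}\frac{(\ww,\xE\,p)_E}{\|\xE\,p\|_E},
\end{equation}
where the supremum is zero for $r=-1$.
\end{lem}
\begin{proof}
Let $\sigma\in H^1_0(E)$ solve $\Delta\sigma=\dive\ww$.
Then $\ww=\nabla\sigma+\curl\psi$ for some $\psi\in H^1(E)$ with zero average, and the two terms are orthogonal. We have
\[
\|\curl\psi\|_E^2=(\ww,\curl\psi)_E
\overset{\eqref{ibp},\eqref{poincare}}{\lesssim}
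\big(h_E\|\rot\ww\|_E+h_E^{\frac12}\|\ww\cdot\tE\|_{\partial E}\big)\|\curl\psi\|_E .
\]
Choose $p\in\PP_r$ with $\dive(\xE\,p)=\dive\ww$.
By~\eqref{koszul} and~\eqref{inverse}, $\|\xE\,p\|_E\lesssim\|\ww\|_E$.
Denoting the supremum in~\eqref{apriori} by~$S$, we get
\[
\|\nabla\sigma\|_E^2=(\xE\,p,\nabla\sigma)_E=(\xE\,p,\ww-\curl\psi)_E\lesssim(S+\|\curl\psi\|_E)\|\ww\|_E .
\]
Thus $\|\ww\|_E\lesssim S+\|\curl\psi\|_E$, and~\eqref{apriori} follows.
\end{proof}

\section{The minimal degree on a single polygon}\label{sec:local}
Let $G_k(\partial E)$ be the space of the possibly discontinuous functions on~$\partial E$ that belong to $\PP_{k-1}(e)$ on each edge~$e$.
An edge is \emph{active} for $g\in G_k(\partial E)$ if~$g$ does not vanish identically on it.
By~\eqref{ibp}, if $v\in V_k(E)$ and $\PiE\nabla v=\mathbf0$, then $g=\partial_tv$ satisfies
\begin{equation}\label{orth}
\int_{\partial E}g\,q=0\qquad\forall q\in\PP_m .
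\end{equation}
We find out when~\eqref{orth} implies $g=0$ in Section~\ref{sec:moments}, draw the conclusions for the local stiffness matrix in Section~\ref{sec:kernel}, and derive a quantitative bound in Section~\ref{sec:quant}.

\subsection{Moments of piecewise polynomials on the boundary}\label{sec:moments}
The degree in the following lemma depends on the number of active edges, and not on the total number of edges. This is what makes Section~\ref{sec:global} possible.

\begin{lem}\label{lem:moments}
Let~$E$ be strictly convex, $n\ge3$, and $m\ge\mu(k,n)$.
If $g\in G_k(\partial E)$ has at most~$n$ active edges and satisfies~\eqref{orth}, then $g=0$.
\end{lem}
\begin{proof}
Suppose that the active edges are $e_1,\dots,e_s$, with $1\le s\le n$.
Let~$L_i$ be the line containing~$e_i$, and~$\lambda_i$ an affine function that vanishes on~$L_i$ and is positive inside~$E$.
By strict convexity, $\lambda_i>0$ in the relative interior of every edge other than~$e_i$.
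We regard $g_i:=g|_{e_i}$ as a polynomial on the whole of~$L_i$.
Any polynomial on a line extends to the plane with the same degree.
In each of three cases, we construct $q\in\PP_m$ with $\int_{\partial E}gq>0$, contradicting~\eqref{orth}.

\medskip
\noindent\textbf{Part 1: $k$ is even, or $k\ge3$ is odd and $s<n$.}
In both situations, $m\ge k+s-2$.
Let $p\in\PP_{k-1}$ extend~$g_1$, and set $q=p\,\lambda_2\cdots\lambda_s\in\PP_m$. Then
\[
\int_{\partial E}g\,q=\int_{e_1}g_1^2\,\lambda_2\cdots\lambda_s>0 .
\]

\noindent\textbf{Part 2: $k\ge3$ is odd and $s=n$.}
Now $m\ge k+n-3$. Testing~\eqref{orth} with $p\prod_{l\ne i}\lambda_l$ gives
\[
\int_{e_i}g_i\,p\prod_{l\ne i}\lambda_l=0\qquad\forall p\in\PP_{k-2},\quad i=1,\dots,n .
\]
The weight is positive, so~$g_i$ changes sign at least $k-1$ times in the interior of~$e_i$.
Hence~$g_i$ has degree exactly $k-1$ and no other zeros.
Since $k-1$ is even, $g_i$ has the same sign~$\sigma_i$ at all points of~$L_i$ outside the interior of~$e_i$.
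This is also the sign of its leading coefficient in any affine parametrization of~$L_i$.

As $n\ge3$, there are indices $i\ne j$ with $\sigma_i=\sigma_j$.
We claim that there exist $\alpha>0$ and $p\in\PP_{k-1}$ such that
\begin{equation}\label{twolines}
p|_{L_i}=g_i,\qquad p|_{L_j}=\alpha g_j .
\end{equation}
If the two lines meet, take affine coordinates $(\xi,\eta)$ with $L_i=\{\eta=0\}$ and $L_j=\{\xi=0\}$.
The origin is interior to neither edge, so $\alpha:=g_i(0)/g_j(0)$ is positive, and
\[
p=g_i(\xi)+\alpha g_j(\eta)-g_i(0)
\]
satisfies~\eqref{twolines}.
If the lines are parallel, take coordinates with $L_i=\{\eta=0\}$ and $L_j=\{\eta=1\}$, and choose $\alpha>0$ so that~$g_i$ and~$\alpha g_j$ have the same leading coefficient in~$\xi$. Then
\[
p=g_i(\xi)+\eta\,\big(\alpha g_j(\xi)-g_i(\xi)\big)
\]
has degree $k-1$ and satisfies~\eqref{twolines}.
Finally, set $\Lambda=\prod_{l\ne i,j}\lambda_l$ and $q=p\Lambda\in\PP_{k+n-3}$. We obtain
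\[
\int_{\partial E}g\,q\overset{\eqref{twolines}}{=}\int_{e_i}g_i^2\Lambda+\alpha\int_{e_j}g_j^2\Lambda>0 .
\]

\noindent\textbf{Part 3: $k=1$.}
The~$g_i$ are nonzero constants, and both signs occur, by~\eqref{orth} with $q=1$.
Order the active edges cyclically and split them into maximal runs of equal sign.
If~$j$ is the number of negative runs, then $1\le j\le\lfloor n/2\rfloor\le m$.
For each negative run, let~$\gamma$ be the arc of~$\partial E$ that starts with the first edge of the run and ends with the last one.
These arcs do not overlap and contain no positive edge.
By convexity, there is a nonzero affine function~$\lambda_\gamma$ that vanishes at the two endpoints of~$\gamma$, is nonpositive on~$\gamma$, and is nonnegative on the rest of~$\partial E$.
The product $q=\prod_\gamma\lambda_\gamma\in\PP_j$ satisfies $gq\ge0$ on~$\partial E$.

It remains to find an active edge on which~$q$ is not identically zero.
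A line contains at most two vertices of~$E$.
So~$\lambda_\gamma$ vanishes on an edge only if that edge is the whole of~$\gamma$ or the whole complementary arc.
If $j\ge2$, no positive edge is of this kind.
If $j=1$, the affine function~$q$ vanishes on at most one edge, while at least two edges are active.
\end{proof}

Regular polygons show that the degree cannot be lowered.

\begin{lem}\label{lem:regular}
Let~$E$ be a regular $N$-gon and $0\le m<\mu(k,N)$.
Then some nonzero $g\in G_k(\partial E)$ satisfies~\eqref{orth}. More precisely:
\begin{itemize}
\item for $k=1$, one can take $g=\cos(2\pi\lfloor N/2\rfloor l/N)$ on the $l$-th edge;
\item for $k\ge2$, one can take~$g$ equal, on all edges, to the same odd polynomial of the counterclockwise arc length~$\tau$ measured from the midpoint of the edge.
\end{itemize}
\end{lem}
\begin{proof}
We use a complex coordinate~$z$ in which the vertices are the powers of $\omega=e^{2\pi\mathrm i/N}$.

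Let $k=1$ and $j=\lfloor N/2\rfloor$.
The integral of $z^a\bar z^b$ over the $l$-th edge is $\omega^{(a-b)l}$ times a number independent of~$l$.
Hence $\int_{\partial E}g\,z^a\bar z^b=0$ unless $a-b\equiv\pm j$ modulo~$N$.
This congruence is impossible for $a+b\le m<j\le N/2$.

Let $k\ge2$ and $j=\lfloor k/2\rfloor$, so that $m\le 2j+N-3$.
The functions~$g$ described in the statement form a space of dimension~$j$, corresponding to $\tau,\tau^3,\dots,\tau^{2j-1}$.
They satisfy $g\circ R=(\det R)\,g$ for each of the~$2N$ symmetries~$R$ of~$E$. Therefore, for $q\in\PP_m$,
\[
\int_{\partial E}g\,q=\int_{\partial E}g\,q^\sharp,
\qquad q^\sharp:=\frac1{2N}\sum_R(\det R)\,q\circ R .
\]
The polynomial~$q^\sharp$ vanishes on the~$N$ axes of symmetry, so it is divisible by $J=\operatorname{Im}z^N$.
Write $q^\sharp=Jp$.
Since $J\circ R=(\det R)J$, the polynomial~$p$ is invariant under all symmetries, and its degree is at most $2j-3$.
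For a fixed edge~$e$, we infer
\[
\int_{\partial E}g\,q=N\int_e g\,J\,p ,
\]
where $p|_e$ is an even polynomial in~$\tau$ of degree at most $2j-4$, and $p=0$ if $j=1$.
These even polynomials form a space of dimension $j-1$.
Thus~\eqref{orth} imposes at most $j-1$ conditions on a space of dimension~$j$.
\end{proof}

Without strict convexity, a larger degree still works.

\begin{lem}\label{lem:general}
Let~$E$ be any polygon and $m\ge\nu(k,n):=n\max\{k,2\}-1$.
If $g\in G_k(\partial E)$ has at most~$n$ active edges and satisfies~\eqref{orth}, then $g=0$.
\end{lem}
\begin{proof}
Suppose that a line~$L$ contains exactly $j\ge1$ active edges.
Let~$\Lambda$ be the product of the squares of affine equations of the other active edges.
It has degree at most $2(n-j)$ and is positive almost everywhere on~$L$.
Along the active edges in~$L$, the function~$g$ changes sign at most $j(k-1)+(j-1)=jk-1$ times.
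Hence there is $p\in\PP_{jk-1}$, not identically zero on~$L$, with $gp\ge0$ on these edges.
Then $q=p\Lambda$ belongs to~$\PP_m$ and $\int_{\partial E}gq>0$, a contradiction.
\end{proof}

\subsection{The kernel of the local stiffness matrix}\label{sec:kernel}
Let~$\varphi$ be continuous on~$\partial E$ and of degree at most~$k$ on each edge.
We denote by $\mathcal R_E\varphi$ the function $v\in V_k(E)$ with trace~$\varphi$ and internal moments
\[
(v,\dive(\xE\,p))_E=\int_{\partial E}\varphi\,p\;\xE\cdot\nE\qquad\forall p\in\PP_{k-2}.
\]
It is the only function in~$V_k(E)$ with trace~$\varphi$ whose gradient is orthogonal to $\xE\PP_{k-2}$.
In particular, $\mathcal R_E$ preserves constants.
Recalling~\eqref{ibp}, for $v\in V_k(E)$ we have
\begin{equation}\label{kernel}
\PiE\nabla v=\mathbf0
\quad\Longleftrightarrow\quad
v=\mathcal R_E(v|_{\partial E})\ \text{ and }\ g=\partial_tv\text{ satisfies \eqref{orth}} .
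\end{equation}

\begin{thm}\label{thm:local}
Let $m\ge k\ge1$ and $N\ge3$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $m\ge\mu(k,N)$;
\item[(ii)] on every strictly convex $N$-gon~$E$, the kernel of $\PiE\nabla$ in~$V_k(E)$ consists of the constants;
\item[(iii)] the same holds on the regular $N$-gon.
\end{itemize}
\end{thm}
\begin{proof}
Assume~(i), and let $\PiE\nabla v=\mathbf0$.
By~\eqref{kernel} and Lemma~\ref{lem:moments} with $n=N$, the trace of~$v$ is constant, and so is $v=\mathcal R_E(v|_{\partial E})$.
This proves~(ii), which contains~(iii).

If~(i) fails, take~$g$ from Lemma~\ref{lem:regular}.
It has zero integral, so $g=\partial_t\varphi$ for a continuous, nonconstant, piecewise polynomial~$\varphi$ of degree at most~$k$.
By~\eqref{kernel}, $\mathcal R_E\varphi$ violates~(iii).
\end{proof}

\begin{remark}\label{rem:hanging}
Strict convexity is needed.
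Insert $N-3$ vertices in one side of a triangle.
The functions in $G_k(\partial E)$ supported on that side form a space of dimension $k(N-2)$, on which~\eqref{orth} imposes at most $m+1$ conditions.
Thus spurious modes exist whenever $m<k(N-2)-1$.
\end{remark}

\subsection{A uniform local bound}\label{sec:quant}
We measure the moments of~$g$ by the seminorm
\begin{equation}\label{ME}
M_E(g):=\sup_{q\in\PP_m}\frac{h_E\int_{\partial E}g\,q}{\|q\|_E}
\overset{\eqref{inverse}}{\lesssim}h_E^{\frac12}\|g\|_{\partial E}.
\end{equation}

\begin{lem}\label{lem:quant}
Let $n\ge3$. Assume either that~$E$ satisfies {\rm(\textbf R)} and {\rm(\textbf C)} and $m\ge\mu(k,n)$, or that~$E$ satisfies {\rm(\textbf R)} and $m\ge\nu(k,n)$.
There is a constant $C_0\lesssim1$ such that, for each set~$A$ of at most~$n$ edges of~$E$,
\begin{equation}\label{quant}
\sum_{e\in A}h_e\|g\|_e^2\le C_0\Big(M_E(g)^2+\sum_{e\subset\partial E,\ e\notin A}h_e\|g\|_e^2\Big)
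\qquad\forall g\in G_k(\partial E).
\end{equation}
\end{lem}
\begin{proof}
First, let~$g$ vanish outside~$A$.
We argue by compactness, as in Lemma~3.4 of Ref.~\cite{BMM}.
Both sides of~\eqref{quant} scale in the same way, so we can take $h_E=1$ and place the first vertex at the origin.
There are finitely many choices for the number of vertices and for the indices of the edges in~$A$; fix one.
Describe~$g$ by its coefficients in the Legendre bases of the edges in~$A$.
By Remark~\ref{rem:compact}, the admissible pairs $(E,g)$ with $\sum_{e\in A}h_e\|g\|_e^2=1$ form a compact set.

We have $M_E(g)^2=\mathbf b^T\mathbf G^{-1}\mathbf b$, where~$\mathbf b$ collects the moments of~$g$ against the monomials in~$\PP_m$, and~$\mathbf G$ is their positive definite Gram matrix in~$L^2(E)$.
Hence $M_E(g)$ is continuous in $(E,g)$.
It is positive by Lemma~\ref{lem:moments} or Lemma~\ref{lem:general}, so its minimum is positive. This proves~\eqref{quant} for such~$g$.

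In general, let~$g_A$ equal~$g$ on~$A$ and zero elsewhere.
Then $M_E(g_A)\le M_E(g)+M_E(g-g_A)$, and the last term is bounded by~\eqref{ME} and $h_E\le h_e/\rho$.
\end{proof}

\section{Stability of the assembled bilinear forms}\label{sec:global}
From now on, the degree~$m$ is the same on all elements.
We prove solvability in Section~\ref{sec:solv}, arrange the elements in layers in Section~\ref{sec:layers}, and use the layers to prove uniform stability in Section~\ref{sec:unif}.
Section~\ref{sec:sharp} shows that the required degree is minimal.

\subsection{Solvability}\label{sec:solv}
The first result needs none of the conditions (\textbf R), (\textbf C), and~(\textbf G).

\begin{thm}\label{thm:wellposed}
Let~$\TT_h$ consist of strictly convex polygons, and let $m\ge\mu(k,5)$.
If $\ww\in\mathbf W_h$ satisfies $\rot\ww=0$ and $\PiE\ww=\mathbf0$ for all $E\in\TT_h$, then $\ww=\mathbf0$.
In particular, $a_h$ is positive definite on~$V_h$.
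\end{thm}
\begin{proof}
By~\eqref{ibp}, $g=\ww\cdot\tE$ satisfies~\eqref{orth} on each element.
Let~$\mathcal S$ be the set of the elements on which $g\ne0$.
If~$\mathcal S$ is not empty, \eqref{euler} provides $E\in\mathcal S$ with at most five neighbours in~$\mathcal S$.
The tangential trace is single-valued up to orientation and vanishes on~$\partial\Omega$.
So each active edge of~$E$ is shared with one of those neighbours.
Lemma~\ref{lem:moments} with $n=5$ gives $g=0$ on~$\partial E$, a contradiction.

Thus all tangential traces vanish.
So do $\rot\ww$ and the moments against $\xE\PP_{k-2}$, and hence all the DoFs of~$\ww$.
The last assertion is the case $\ww=\nabla v$.
\end{proof}

\subsection{Layers of a planar mesh}\label{sec:layers}
Define
\[
\TT^0:=\TT_h,\qquad
\TT^{j+1}:=\{E\in\TT^j:\ E\text{ has at least seven neighbours in }\TT^j\}.
\]
The \emph{depth}~$d_h$ of the mesh is the smallest~$j$ such that~$\TT^j$ is empty.

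\begin{lem}\label{lem:depth}
For all $j\ge0$,
\begin{equation}\label{growth}
\#\TT^j\le(6/7)^j\,\#\TT_h,\qquad\quad \#B(E,j)\ge(7/6)^j\quad\forall E\in\TT^j .
\end{equation}
In particular, $d_h$ is finite, and under {\rm(\textbf G)} it is bounded in terms of~$C_G$ and~$D$.
\end{lem}
\begin{proof}
If $\mathcal S\subseteq\mathcal S'$ and each element of~$\mathcal S$ has at least seven neighbours in~$\mathcal S'$, then~\eqref{euler} gives $7\,\#\mathcal S\le6\,\#\mathcal S'$.
The choice $\mathcal S=\TT^{j+1}$, $\mathcal S'=\TT^j$ proves the first bound.

Given $E\in\TT^j$, set $\mathcal S_i=B(E,i)\cap\TT^{j-i}$ for $i=0,\dots,j$.
These sets increase with~$i$, and $\mathcal S_0=\{E\}$.
For $i<j$, each element of~$\mathcal S_i$ has at least seven neighbours in $\TT^{j-i-1}$, and they all belong to~$\mathcal S_{i+1}$.
Hence $\#\mathcal S_j\ge(7/6)^j$, which is the second bound.
Taking $j=d_h-1$, condition~(\textbf G) yields $(7/6)^{d_h-1}\le C_G\,d_h^D$.
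\end{proof}

\subsection{Uniform stability}\label{sec:unif}
We first control the tangential traces, one layer at a time.
Below, $\mathbf t_e$ is either unit tangent of the edge~$e$.

\begin{lem}\label{lem:skeleton}
Assume {\rm(\textbf R)}, {\rm(\textbf C)}, and $m\ge\mu(k,6)$, and let~$C_0$ be the constant in~\eqref{quant} for $n=6$.
If $\ww\in\mathbf H_0(\rot,\Omega)$ and $\ww\cdot\mathbf t_e\in\PP_{k-1}(e)$ on every edge~$e$ of the mesh, then
\begin{equation}\label{skeleton}
\sum_eh_e\|\ww\cdot\mathbf t_e\|_e^2\le(1+C_0)^{d_h}\sum_{E\in\TT_h}M_E(\ww\cdot\tE)^2 .
\end{equation}
\end{lem}
\begin{proof}
Let~$\mathcal E^j$ be the set of the edges shared by two elements of~$\TT^j$, and set
\[
X_j:=\sum_{e\notin\mathcal E^j}h_e\|\ww\cdot\mathbf t_e\|_e^2,\qquad
Y_j:=\sum_{E\in\TT^j\setminus\TT^{j+1}}M_E(\ww\cdot\tE)^2 .
\]
The boundary condition gives $X_0=0$, and~$X_{d_h}$ is the left-hand side of~\eqref{skeleton}.

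Each edge in $\mathcal E^j\setminus\mathcal E^{j+1}$ belongs to an element $E\in\TT^j\setminus\TT^{j+1}$.
Such an element has at most six edges in~$\mathcal E^j$; we apply~\eqref{quant} with~$A$ equal to the set of these edges.
An edge outside~$\mathcal E^j$ belongs to at most one element of~$\TT^j$.
Summing over $E\in\TT^j\setminus\TT^{j+1}$, we therefore get
\[
X_{j+1}-X_j\le C_0(Y_j+X_j).
\]
By induction, $X_j\le(1+C_0)^j(Y_0+\dots+Y_{j-1})$. For $j=d_h$, this is~\eqref{skeleton}.
\end{proof}

\begin{thm}\label{thm:uniform}
Assume {\rm(\textbf R)}, {\rm(\textbf C)}, {\rm(\textbf G)}, and $m\ge\mu(k,6)$. Then
\begin{align}
\|\ww\|_\Omega^2&\lesssim\sum_{E\in\TT_h}\big(\|\PiE\ww\|_E^2+h_E^2\|\rot\ww\|_E^2\big)&&\forall\ww\in\mathbf W_h,\label{stab-edge}\\
|v|_{1,\Omega}^2&\lesssim a_h(v,v)\le|v|_{1,\Omega}^2&&\forall v\in V_h.\label{stab-nodal}
\end{align}
\end{thm}
\begin{proof}
The range of~$\PiE$ contains $\curl\PP_m$, whence
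\begin{equation}\label{MEbound}
M_E(\ww\cdot\tE)\overset{\eqref{ibp},\eqref{inverse}}{\lesssim}\|\PiE\ww\|_E+h_E\|\rot\ww\|_E .
\end{equation}
It also contains $\xE\PP_{k-2}$. Using Lemma~\ref{lem:apriori} with $r=k-2$, we obtain
\begin{align*}
\|\ww\|_\Omega^2
&\overset{\eqref{apriori}}{\lesssim}\sum_{E\in\TT_h}\big(\|\PiE\ww\|_E^2+h_E^2\|\rot\ww\|_E^2\big)+\sum_eh_e\|\ww\cdot\mathbf t_e\|_e^2\\
&\overset{\eqref{skeleton},\eqref{MEbound}}{\lesssim}(1+C_0)^{d_h}\sum_{E\in\TT_h}\big(\|\PiE\ww\|_E^2+h_E^2\|\rot\ww\|_E^2\big).
\end{align*}
Lemma~\ref{lem:depth} bounds~$d_h$, which proves~\eqref{stab-edge}.
The lower bound in~\eqref{stab-nodal} is the case $\ww=\nabla v$, and the upper bound holds because~$\PiE$ is an orthogonal projection.
\end{proof}

The same arguments apply in the presence of hanging nodes and nonconvex elements.

\begin{thm}\label{thm:general}
The conclusions of Theorem~\ref{thm:wellposed} hold on every mesh in the sense of Section~\ref{sec:mesh} if $m\ge\nu(k,5)$.
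Bounds~\eqref{stab-edge} and~\eqref{stab-nodal} hold under {\rm(\textbf R)} and {\rm(\textbf G)} alone if $m\ge\nu(k,6)$.
\end{thm}
\begin{proof}
Convexity entered the proof of Theorem~\ref{thm:wellposed} only through Lemma~\ref{lem:moments}, which we replace by Lemma~\ref{lem:general}.
It entered the proofs of Lemma~\ref{lem:skeleton} and Theorem~\ref{thm:uniform} only through~\eqref{quant}, which holds by the second alternative in Lemma~\ref{lem:quant}.
\end{proof}

\begin{remark}
By~\eqref{stab-edge}, the form $(\rot\ww,\rot\mathbf z)_\Omega+\sum_E(\PiE\ww,\PiE\mathbf z)_E$ is uniformly coercive on~$\mathbf W_h$ in the $\mathbf H(\rot)$ norm.
A rotation of the fields by~$\pi/2$ gives the corresponding statements for face elements with zero normal trace on~$\partial\Omega$, with the projection onto $(\PP_{k-1})^2+\nabla\PP_m$.
\end{remark}

\begin{remark}
Condition~(\textbf G) serves only to bound the depth, and we do not know whether it can be dropped.
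If it fails, uniformity is recovered by raising the degree on few elements.
Fix $j\ge1$, and use the degree $\mu(k,N_E)$ on each $E\in\TT^j$, where~$N_E$ is its number of edges.
The proof of Lemma~\ref{lem:skeleton} bounds~$X_j$, and Lemma~\ref{lem:quant} with $n=N_E$ controls the remaining edges.
Thus~\eqref{stab-edge} and~\eqref{stab-nodal} hold under~(\textbf R) and~(\textbf C), with a constant depending on~$j$.
By~\eqref{growth}, the fraction of modified elements is at most~$(6/7)^j$.
\end{remark}

\begin{remark}
No fixed degree can work for all convex partitions in three dimensions.
Consider the Voronoi diagram of the~$2n$ points $(i,0,0)$ and $(0,j,1)$, $1\le i,j\le n$, inside a sufficiently large cube.
It has an interior vertex of the form $(i+\frac12,j+\frac12,z_{ij})$ for all $i,j<n$.
A method with one unknown per vertex, whose form involves only projections onto vector polynomials of degree~$\ell$, has a matrix of rank at most $6n\binom{\ell+3}3$.
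For large~$n$, this is less than the number $(n-1)^2$ of these vertices.
\end{remark}

\subsection{Minimality of the degree}\label{sec:sharp}
The spurious modes of the regular hexagon fit together on a honeycomb.

\begin{thm}\label{thm:sharp}
There is a family of quasi-uniform meshes of a rectangle, with $h\to0$ and satisfying {\rm(\textbf R)}, {\rm(\textbf C)}, and {\rm(\textbf G)}, such that, whenever $k\le m<\mu(k,6)$,
\[
\inf_{v\in V_h\setminus\{0\}}\frac{a_h(v,v)}{|v|_{1,\Omega}^2}\lesssim h .
\]
\end{thm}
\begin{proof}
Tile the plane by regular hexagons of side~$1/n$, $n\ge2$, with two vertical edges each and with one hexagon centered at the origin.
Intersect the tiling with $\Omega=(0,\sqrt3)\times(0,3)$.
The sides of~$\Omega$ lie on axes of symmetry of the tiling, so the elements are hexagons, halves of hexagons, and quarters of hexagons.
They are strictly convex and have finitely many shapes. Hence the mesh conditions hold, with $h=2/n$.

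We define a continuous function~$\varphi$ on the edges of the tiling.
For $k=1$, it is linear on each edge and takes the values $+1$ and~$-1$ on the two classes of vertices of the bipartite honeycomb graph.
For $k\ge2$, on each edge it is the primitive of the odd polynomial of Lemma~\ref{lem:regular} that vanishes at both endpoints, normalized to have maximum modulus one.
This primitive is even with respect to the midpoint, so it does not depend on the orientation of the edge.
We use the same profile, rescaled, for all~$n$.
In both cases, Lemma~\ref{lem:regular} shows that $\partial_t\varphi$ satisfies~\eqref{orth} on every hexagon.

Let~$\mathcal S$ be the set of the elements that do not touch~$\partial\Omega$.
Then $\#\mathcal S\gtrsim n^2$ and $\#(\TT_h\setminus\mathcal S)\lesssim n$.
Let $v\in V_h$ equal~$\varphi$ on the boundaries of the elements of~$\mathcal S$, vanish at all other vertices, be linear on all other edges, and satisfy $v|_E=\mathcal R_E(v|_{\partial E})$ on each element.
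Up to translations and dilations, the pairs $(E,v|_E)$ range over a finite set independent of~$n$.
Since the $H^1$ seminorm is invariant under these maps, $|v|_{1,E}\lesssim1$ on all elements and $|v|_{1,E}\gtrsim1$ on those of~$\mathcal S$.
By~\eqref{kernel}, $\PiE\nabla v=\mathbf0$ for $E\in\mathcal S$.
Therefore $a_h(v,v)\lesssim n$, whereas $|v|_{1,\Omega}^2\gtrsim n^2$.
\end{proof}

\section{Error estimates and enhanced spaces}\label{sec:conseq}
In Section~\ref{sec:error}, we check that global coercivity is all that the error analysis needs.
In Section~\ref{sec:e2}, we carry the results over to the lowest order method with a full polynomial projection.

\subsection{The Poisson problem}\label{sec:error}
Let $u\in H^1_0(\Omega)$ solve $-\Delta u=f$.
Let~$P_Ev$ be the average of~$v$ on~$\partial E$ if $k=1$, and its $L^2(E)$ projection onto~$\PP_{k-2}$ otherwise.
We look for $u_h\in V_h$ such that
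\begin{equation}\label{discrete}
a_h(u_h,v)=\sum_{E\in\TT_h}(f,P_Ev)_E\qquad\forall v\in V_h .
\end{equation}

\begin{thm}\label{thm:error}
Assume {\rm(\textbf R)} and {\rm(\textbf G)}, and either {\rm(\textbf C)} and $m\ge\mu(k,6)$, or $m\ge\nu(k,6)$.
Then~\eqref{discrete} has a unique solution. If $u\in H^{k+1}(\Omega)$, then
\[
|u-u_h|_{1,\Omega}\lesssim h^k\|u\|_{k+1,\Omega}.
\]
\end{thm}
\begin{proof}
Unique solvability follows from~\eqref{stab-nodal}.
Under~(\textbf R), the interpolant $u_I\in V_h$ defined by the DoFs satisfies $|u-u_I|_{1,\Omega}\lesssim h^k\|u\|_{k+1,\Omega}$; see Ref.~\cite{ChenHuang}.
For $\delta=u_h-u_I$, we have
\[
|\delta|_{1,\Omega}^2\overset{\eqref{stab-nodal}}{\lesssim}a_h(\delta,\delta)
\overset{\eqref{discrete}}{=}\sum_{E\in\TT_h}\Big((f,P_E\delta-\delta)_E+(\nabla u-\PiE\nabla u_I,\nabla\delta)_E\Big).
\]
By~\eqref{poincare} and, for $k\ge2$, the approximation of~$f$ in~$\PP_{k-2}$,
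\[
|(f,P_E\delta-\delta)_E|\lesssim h_E^k|f|_{k-1,E}|\delta|_{1,E}\lesssim h_E^k|u|_{k+1,E}|\delta|_{1,E}.
\]
Since the range of~$\PiE$ contains $(\PP_{k-1})^2$,
\[
\|\nabla u-\PiE\nabla u_I\|_E\lesssim h_E^k|u|_{k+1,E}+|u-u_I|_{1,E}.
\]
We sum over the elements and conclude with the triangle inequality.
\end{proof}

\subsection{Lowest order enhanced spaces}\label{sec:e2}
Let $\Pi^\nabla v$ be the affine function with the same average gradient on~$E$ and the same average on~$\partial E$ as~$v$.
For $\ell\ge0$ and $r\ge\max\{\ell-1,0\}$, consider
\[
\widetilde V(E)=\{v\in H^1(E):\ \Delta v\in\PP_r,\ v|_{\partial E}\text{ is continuous and edgewise linear},\
(v-\Pi^\nabla v,p)_E=0\ \ \forall p\in\PP_r\},
\]
whose DoFs are the vertex values.
Let $\widetilde V_h\subset H^1_0(\Omega)$ be the corresponding global space, $\mathbf\Pi^{0,E}_\ell$ the $\mathbf L^2(E)$ projection onto~$(\PP_\ell)^2$, and
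\[
\widetilde a_h(u,v):=\sum_{E\in\TT_h}(\mathbf\Pi^{0,E}_\ell\nabla u,\mathbf\Pi^{0,E}_\ell\nabla v)_E .
\]
The choice $r=\ell+1$ is the method of Ref.~\cite{BBM-lowest}.
The choice $r=1$, which is allowed for $\ell\le2$, gives the ordinary enhanced space of Ref.~\cite{enhanced}, up to the normalization of~$\Pi^\nabla$.

\begin{thm}\label{thm:e2}
The following statements hold:
\begin{itemize}
\item[(i)] the kernel of $\mathbf\Pi^{0,E}_\ell\nabla$ in $\widetilde V(E)$ consists of the constants on every strictly convex $N$-gon if and only if $N\le2\ell+3$;
\item[(ii)] if $\ell\ge1$, then $\widetilde a_h$ is positive definite on~$\widetilde V_h$ for every mesh of strictly convex polygons;
\item[(iii)] $\widetilde a_h$ is uniformly coercive on every family of meshes satisfying {\rm(\textbf R)}, {\rm(\textbf C)}, and {\rm(\textbf G)} if and only if $\ell\ge2$.
\end{itemize}
\end{thm}
\begin{proof}
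\textbf{Part 1: sufficiency.}
Let~$E$ satisfy~(\textbf R); any single strictly convex polygon does so for some~$\rho$.
Let $v\in\widetilde V(E)$ have zero average on~$\partial E$.
Then $\|v\|_{\partial E}\lesssim h_E\|\partial_tv\|_{\partial E}$.
Since $\nabla\Pi^\nabla v=|E|^{-1}\int_{\partial E}v\,\nE$, we also have $\|\Pi^\nabla v\|_E\lesssim h_E^{1/2}\|v\|_{\partial E}$.
For $p\in\PP_r$, it follows that
\[
(\nabla v,\xE\,p)_E=\int_{\partial E}v\,p\;\xE\cdot\nE-(\Pi^\nabla v,\dive(\xE\,p))_E
\overset{\eqref{inverse}}{\lesssim}h_E^{\frac12}\|\partial_tv\|_{\partial E}\|\xE\,p\|_E .
\]
As $\widetilde V(E)$ contains the constants, Lemma~\ref{lem:apriori} gives
\begin{equation}\label{enh}
|v|_{1,E}\lesssim h_E^{\frac12}\|\partial_tv\|_{\partial E}\qquad\forall v\in\widetilde V(E).
\end{equation}
Take $k=1$ and $m=\ell+1$.
Since $\curl\PP_m\subseteq(\PP_\ell)^2$, we have $M_E(\partial_tv)\lesssim\|\mathbf\Pi^{0,E}_\ell\nabla v\|_E$, as in~\eqref{MEbound}.
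The conditions in (i), (ii), and~(iii) read $m\ge\mu(1,N)$, $m\ge\mu(1,5)$, and $m\ge\mu(1,6)$, respectively.
Lemma~\ref{lem:moments}, the first paragraph of the proof of Theorem~\ref{thm:wellposed}, and Lemmas~\ref{lem:depth} and~\ref{lem:skeleton} then control~$\partial_tv$ in the three cases, and~\eqref{enh} concludes the argument.

\medskip
\noindent\textbf{Part 2: necessity.}
Let $N>2\ell+3$, so that $j:=\lfloor N/2\rfloor>\ell+1$.
On the regular $N$-gon, let $v\in\widetilde V(E)$ take the value $\cos(2\pi jl/N)$ at the $l$-th vertex.
With the notation of Lemma~\ref{lem:regular}, its trace is the sum of two functions that are multiplied by~$\omega^{j}$ and~$\omega^{-j}$ under the rotation $z\mapsto\omega z$.
For $\pp\in(\PP_\ell)^2$, the function $\pp\cdot\nE$ is a sum of functions that are multiplied by~$\omega^s$ with $|s|\le\ell+1<j$.
Hence $\int_{\partial E}v\,\pp\cdot\nE=0$, and likewise $\int_{\partial E}v=0$.
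It follows that $\Pi^\nabla v=0$ and
\[
(\nabla v,\pp)_E=\int_{\partial E}v\,\pp\cdot\nE-(\Pi^\nabla v,\dive\pp)_E=0\qquad\forall\pp\in(\PP_\ell)^2 .
\]
This completes the proof of~(i).
For $N=6$ and $\ell\le1$, the function~$v$ has alternating vertex values~$\pm1$.
The construction in the proof of Theorem~\ref{thm:sharp}, with the same vertex values in~$\widetilde V_h$, then completes the proof of~(iii).
\end{proof}

\end{document}
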